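# Determining the Duration of a Transient to a Chaotic Attractor in a Logarithmic Number of Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract**—We give a method that finds, exactly and with any prescribed probability, the time at which an orbit of a plane map first enters an $\varepsilon$-cell of a chaotic attractor. It takes $O(\ln(1/\varepsilon))$ iterations and uses a basis array whose size does not depend on $\varepsilon$. We also find, to within a bounded random factor, the number of iterations needed by the existing method. Its exponent is the information dimension, rather than the capacity dimension. Both results are proved for every ergodic Sinai–Ruelle–Bowen measure with support of zero area, without assuming uniform hyperbolicity or a mixing rate.

To measure how long a transient lasts, one must recognize that the orbit has come within a given accuracy $\varepsilon$ of the attractor. A cycle can simply be stored for this purpose. A chaotic attractor has structure on all scales, so the cost of storing it grows as a power of $1/\varepsilon$.

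Koronovskii, Starodubov, and Hramov [1] proposed recording the cells of an $\varepsilon$-lattice visited by a long reference orbit (the basis array) and ending the transient at the first entry into a recorded cell. From numerical data they concluded that the necessary length of the reference orbit scales as $\varepsilon^{-D_0}$, where $D_0$ is the capacity dimension. They later found that visiting all cells of an inhomogeneous attractor takes longer [2]. For several classes of systems, the exponent of this cover time is now known to be the Minkowski dimension of the invariant measure, which is at least $D_0$ [3–5].

Hitting times of small balls around typical points of the attractor are understood for rapidly mixing systems [6, 7]. Those results do not settle our problem, because the cell that ends a transient is the first one to touch the attractor from outside, and it could touch only a rarely visited part. In complex dynamics, some Julia sets can be drawn quickly by iterating a pixel until it becomes large [8, 9]. We borrow this idea. In our setting, however, the magnification acts in one direction only and is not uniform.

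Our aim is to remove the power of $1/\varepsilon$ from the cost, and to establish the true cost of the method of [1]. Let $F$ be a $C^2$ diffeomorphism of the plane. Let $\mu$ be an ergodic Sinai–Ruelle–Bowen (SRB) measure, that is, an ergodic invariant probability with Lyapunov exponents $\chi_u>0>-\chi_s$ and absolutely continuous conditional measures on unstable manifolds. We assume only that the attractor $\Lambda=\operatorname{supp}\mu$ is compact and has zero area. The area condition is automatic if $|\det DF|<1$, as for the Hénon map studied in [1],

$$F(x_1,x_2)=(\lambda x_1(1-x_1)+bx_2,\;x_1),\qquad 0<|b|<1. \qquad (1)$$

This map has an SRB measure for a set of parameters of positive measure [10].

The basin $\mathcal B$ is the union of the stable manifolds of $\mu$-typical points, and it has positive area. We choose three objects independently: an initial condition $x$ with any fixed probability density on $\mathcal B$, a uniformly random shift of the square lattice of step $\varepsilon$, and a reference point $y$ with law $\mu$. Let $Q_n$ be the cell containing $F^nx$. The transient duration is

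$$T=\min\{n\ge0:\ Q_n\cap\Lambda\ne\emptyset\}. \qquad (2)$$

This is the value given by the complete array of attractor cells. The array built from $Fy,\dots,F^Ny$ gives the same value exactly when $N\ge N^*$, where

$$N^*=\tau(Q_T),\qquad \tau(A)=\min\{i\ge1:\ F^iy\in A\}.$$

Write $L=\ln(1/\varepsilon)$ and $J_n(x)=|\det DF^n(x)|$. We call a family $X_\varepsilon$ *tight* if $\lim_{K\to\infty}\limsup_{\varepsilon\to0}\mathbb P(|X_\varepsilon|>K)=0$, and similarly for sequences.

The new method has two parameters, $\delta>0$ and an integer $q$. Prepare once a finite set $\Sigma$ within Hausdorff distance $\delta/2$ of $\Lambda$, for example a sufficiently long piece of the reference orbit. Then iterate $x$ together with the matrix $DF^n(x)$. Whenever

$$\varepsilon\,\|DF^n(x)^{-1}\|\ge\delta, \qquad (3)$$

divide $Q_n$ into $q^2$ equal squares and apply $F^{-n}$ to their centers. If one of the resulting points is within $\delta$ of $\Sigma$, stop and return $n$.

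**Theorem 1.** *For every $\eta>0$ there are $\delta$, $q$, and $K$, independent of $\varepsilon$, such that the following holds for all sufficiently small $\varepsilon$. With probability at least $1-\eta$, the method returns exactly $T$ after at most $K\ln(1/\varepsilon)$ evaluations of $F$, $F^{-1}$, and $DF$.*

The second result concerns the method of [1] and all other methods that look up $Q_n$ in a stored array.

**Theorem 2.** *The family*

$$\ln\frac{N^*}{J_T(x)\,\varepsilon^{-2}} \qquad (4)$$

*is tight. Moreover, for any arrays $\mathcal A_\varepsilon$ of at most $N(\varepsilon)$ cells, chosen without knowledge of $x$,*

$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\ \mathbb P\big(Q_T\in\mathcal A_\varepsilon,\ J_T(x)\,\varepsilon^{-2}\ge KN(\varepsilon)\big)=0. \qquad (5)$$

For map (1), the necessary length of the reference orbit is therefore $|b|^T\varepsilon^{-2}$, up to a bounded random factor.

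Both proofs rest on one geometric fact. Near the end of the transient, the orbit lies in a nearly straight strip free of the attractor, and the reference orbit visits the edges of this strip at a known rate. To establish this, we use the following published results. They apply in the plane because the restriction of $F$ to a large disc extends to a diffeomorphism of the sphere. The letters $c$ and $C$ denote positive constants that may change from line to line.

(A) *Pesin theory* [11, 12]. For $z$ in an invariant set of full measure, put $z_n=F^nz$. There are unit vectors with $DF^n(z)e_0^u=\ell_ne_n^u$ and $DF^n(z)e^s_0=s_ne_n^s$, forming an angle $\theta_n$, such that

$$\ell_n=e^{\chi_un+o(n)},\qquad s_n=e^{-\chi_sn+o(n)},\qquad \sin\theta_n=e^{o(n)}. \qquad (6)$$

Compact arcs of the stable manifold $W^s(z)$ shrink at the rate $e^{-\chi_sn+o(n)}$. Any set of full measure contains almost all of the unstable manifold $W^u(z)$, in the sense of length, for almost every $z$. In particular, $W^u(z)\subset\Lambda$.

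(B) *Young rectangle.* Climenhaga, Luzzatto, and Pesin [13] proved that $\mu$ lifts to a Young tower [14]. Thus there is a square $U$, in suitable local coordinates, crossed by a family of disjoint stable curves and a family of disjoint unstable curves. They are local manifolds of one compact Pesin set, so they vary continuously. The stable curves are graphs of bounded slope over the vertical side. Holonomy along them, between uniformly transversal curves, has Jacobian bounded above and below [11]. Each stable curve crosses each unstable curve once, transversally, and the crossings form a set $\Gamma\subset\Lambda$.

A return map $G=F^R$ of $\Gamma$ preserves a probability $\nu$, with $\nu(\partial U)=0$, $\int R\,d\nu<\infty$, and

$$\mu=\text{const}\cdot\sum_{j\ge0}F^j_*\big(\nu|_{\{R>j\}}\big). \qquad (7)$$

The conditional measures of $\nu$ on unstable curves have densities bounded above and below with respect to length restricted to $\Gamma$.

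(C) *Coding* [14, 15]. The map $G$ is coded by a full two-sided shift on a countable alphabet. In particular, $\Gamma$ meets two different periodic orbits. There is $\beta<1$ with the following properties. Points sharing the symbols at times $0,\dots,j-1$ lie on $C\beta^j$-close stable curves, and points sharing those at times $-j,\dots,j$ are $C\beta^j$-close. If $A$ depends on the symbols at negative times and $A'$ on those at times $\ge j\ge0$, then

$$|\nu(A\cap A')-\nu(A)\nu(A')|\le C\beta^j\nu(A)\nu(A'). \qquad (8)$$

For $p\in U$, let $\pi(p)$ be the $\nu$-measure of the stable curves passing to the left of $p$. The curves separating $p$ from $p'$ cross a horizontal segment of length $O(|p-p'|)$, so $\pi$ is Lipschitz by (B). It is constant on stable curves and sends $\nu$ to Lebesgue measure on $[0,1]$. Almost every level set of $\pi$ is a single stable curve, since only countably many level sets can have interior.

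We first straighten the dynamics at small scales. For $z$ as in (A), put

$$\sigma_n=s_n\sin\theta_n,\qquad w_n=s_n/\ell_n,$$

$$\Phi_n(u,v)=z_n+s_n(ue^u_n+ve^s_n),\qquad H_n=F^{-n}\circ\Phi_n.$$

Both coordinates of $\Phi_n^{-1}$ have gradients of length $1/\sigma_n$. Comparing areas gives

$$\sigma_n/\sigma_0=J_n(z)/\ell_n. \qquad (9)$$

The curve $\gamma$ in the next lemma is the usual nonstationary linearization of a stable manifold (cf. [16]).

**Lemma 1.** *There is a $C^1$ parametrization $\gamma=\gamma_z:\mathbb R\to W^s(z)$, with $\gamma(0)=z$ and $\gamma'\neq0$, such that $H_n(u,v)\to\gamma(v)$ in $C^1$ on compact sets. If a $C^1$ curve $\xi$ crosses $W^s(z)$ transversally at $\xi(0)=\gamma(v)$, then for some $\kappa\ne0$, locally uniformly in $t$,*

$$H_n^{-1}\xi(tw_n)\to(\kappa t,v). \qquad (10)$$

*Proof.* We use the Lyapunov–Perron method. Write $\chi=\chi_s$ and $P_{k,j}=DF^{k-j}(z_j)$ for $0\le k\le j$. By (6), $\|P_{k,j}\|\le Ce^{\chi(j-k)+\chi j/8}$. Also,

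$$F^{-1}(z_j+d)=z_{j-1}+P_{j-1,j}d+\omega_j(d),$$

where $\omega_j(0)=0$, $D\omega_j(0)=0$, and the $D\omega_j$ are uniformly Lipschitz for $|d|\le1$. On sequences $d=(d_k)_{k\ge m}$ with norm $\sup_k e^{3\chi k/4}|d_k|$, define

$$\Omega(d)_k=\sum_{j>k}P_{k,j-1}\,\omega_j(d_j).$$

On the unit ball, the $k$th components of $\Omega$ and $D\Omega$ are $O(e^{-11\chi k/8})$, and $D\Omega$ is Lipschitz. Hence, for large $m$ and $\|h\|\le1/2$, the equation $d=h+\Omega(d)$ has a unique solution in the unit ball, and this solution is a $C^1$ function of $h$.

Take

$$h^n_k=vs_ke_k^s+uw_n\ell_ke^u_k\quad(k\le n),\qquad h^n_k=0\quad(k>n).$$

The solution vanishes for $k>n$. It satisfies $z_n+d_n=\Phi_n(u,v)$ and $z_{k-1}+d_{k-1}=F^{-1}(z_k+d_k)$ for $m<k\le n$. Thus $H_n(u,v)=F^{-m}(z_m+d_m)$.

By (6), the linear maps $(u,v)\mapsto h^n$ converge in norm to $(u,v)\mapsto h^\infty=(vs_ke^s_k)_k$. On any given compact set, $\|h^\infty\|\le1/4$ if $m$ is large. This proves $C^1$ convergence to a curve $\gamma$ satisfying

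$$F^k\gamma(v)=z_k+vs_ke^s_k+O(e^{-11\chi k/8}),$$

and this expansion may be differentiated in $v$. It follows that $\gamma$ is injective, $\gamma'\ne0$, and $H_n^{-1}\gamma(v)\to(0,v)$.

Conversely, for $p$ in a compact arc of $W^s(z)$, the sequence $d_k=F^kp-z_k$ has small norm when $m$ is large, and it depends continuously on $p$. Then $d-\Omega(d)$ is a decaying solution of the linearized equation, so it equals $h^\infty$ for some $v$. Thus $p=\gamma(v)$, with $v$ continuous along the arc.

For $m\le k\le n$ we have $|F^kH_n-z_k|\le e^{-3\chi k/4}$. So $J_n(z)/J_n(H_n)$ converges locally uniformly to a positive limit. By (9), $w_n^{-1}\det DH_n$ converges locally uniformly to a continuous function $f(v)\neq0$. By Cramer's rule, the curve in (10) has velocity

$$\frac{w_n}{\det DH_n}\big(\det(\xi',\partial_vH_n),\ \det(\partial_uH_n,\xi')\big).$$

The second component tends to zero on compact sets, so the second coordinate of the curve tends to $v$. The first component then tends to $\kappa=\det(\xi'(0),\gamma'(v))/f(v)\ne0$. ∎

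Next we show that a typical stable manifold meets the attractor only where typical points accumulate along it.

**Lemma 2.** *Let $Y\subset\Lambda$ be an invariant set of full measure. For almost every $z$, the set $\gamma^{-1}(\Lambda)$ has zero length, and $\gamma^{-1}(Y)$ is dense in it.*

*Proof.* A typical orbit returns infinitely often to any given set of positive $\nu$-measure, and compact stable arcs shrink. It therefore suffices to prove both claims on the interior of almost every stable curve of $U$. The first claim follows from absolute continuity of holonomy, since $\Lambda$ has zero area.

For the second, note that typical unstable manifolds have diameter at least some $d_0>0$. Indeed, $F^{-j}z\in\Gamma$ for arbitrarily large $j$. The unstable curve through this point crosses the stable curves of the two periodic orbits in (C). Its $j$th image lies in $W^u(z)$ and approaches both orbits as $j\to\infty$.

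Suppose that density fails on a family of curves of positive measure. Each such curve has a piece, over a short interval $I$ of heights with rational ends, that meets $\Lambda$, misses $Y$, and has both endpoints outside $\Lambda$. One interval $I$ serves for a set $E$ of values of $\pi$ of positive measure.

Choose a density point $t\in E$ whose level set is a single curve. Surround the corresponding piece by a thin box $V$ over $I$, of diameter less than $d_0$, whose top and bottom miss $\Lambda$. On the lateral sides of $V$ we have $|\pi-t|\ge r$ for some $r>0$.

Since $\Lambda=\operatorname{supp}\mu$, typical unstable manifolds pass arbitrarily near a point of $\Lambda$ on this piece. They lie in $\Lambda$ and must leave $V$, so they leave through a lateral side. For any $r'\in(0,r)$, one of them therefore contains an arc in $V$ whose image under $\pi$ covers $[t+r',t+r]$ or $[t-r,t-r']$. For small $r'$, both intervals meet $E$ in positive measure. As $\pi$ is Lipschitz, the arc has positive length in $V\cap\pi^{-1}E$, which misses $Y$. This contradicts (A). ∎

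**Lemma 3.** *For almost every $z$ the following holds. If $\gamma(a)\in\Lambda$ and an open disc $\Delta$ meets the line $v=a$, then $w_n\tau(\Phi_n\Delta)$ is tight as $n\to\infty$. In particular, $\Phi_n\Delta$ meets $\Lambda$ for all large $n$.*

*Proof.* By (B), $\nu$ is equivalent to the product of its marginals on the two families of curves. By Fubini's theorem, almost every $p\in\Gamma$ has the following property: each neighborhood of $p$ in its stable curve is crossed by a positive measure of unstable curves $\xi$ at density points of $\Gamma\cap\xi$. Let $Y$ be the union of the orbits of such points.

By Lemma 2 we may move $a$ slightly and assume $\gamma(a)\in Y$. Replacing $z$ by an iterate only shifts $n$ and rescales $(u,v)$ and $w_n$ by constants. So we may assume that $p=\gamma(a)$ itself has the stated property.

Take an open disc $\Delta'$ that meets the line and has closure in $\Delta$. Parametrize the curves $\xi$ by length from their crossing points. By (10), for a positive measure of them there is an interval $I_\xi$ with $\xi(w_nI_\xi)\subset H_n\Delta'$ for large $n$. Passing to a subfamily, we may take these intervals uniformly bounded. Put

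$$A_n=\Gamma\cap H_n\Delta'\cap\{|\pi-\pi(p)|\le Cw_n\},$$

with $C$ large. The density property and Fatou's lemma give $\nu(A_n)\ge cw_n$ for large $n$.

Let $A^*$ and $S$ be the unions of the cylinders meeting $A_n$ on the times $-k,\dots,k$ and $0,\dots,k$, respectively. The map $H_n^{-1}$ is $e^{O(n)}$-Lipschitz on $\Lambda$. If $k$ is a large fixed multiple of $n$, then (C) gives

$$A_n\subset A^*\subset H_n\Delta,\qquad A^*\subset S\subset\{|\pi-\pi(p)|\le Cw_n\}.$$

The cylinders on the times $0,\dots,j-1$ that meet $S$ have total measure at most $C(w_n+\beta^j)$. By (8),

$$\nu(A^*\cap G^{-j}A^*)\le C(w_n+\beta^j)w_n\qquad(j\ge1).$$

For $j>2k$, (8) also bounds the covariance of these two events by $C\beta^{j-2k}w_n^2$. Since $kw_n\to0$, the absolute covariances sum to at most $Cw_n$. The number of visits to $A^*$ in $M$ steps of $G$ thus has mean at least $cMw_n$ and variance at most $CMw_n$. By Chebyshev's inequality, the probability of no visit is at most $C/(Mw_n)$.

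By (7), we may write $y=F^jp'$ with $0\le j<R(p')$, where the law of $p'$ is absolutely continuous with respect to $\nu$. By the ergodic theorem, $M$ returns take $O(M)$ iterations of $F$. Hence $w_n\tau(H_n\Delta)$ is tight. By invariance of $\mu$, the times $\tau(H_n\Delta)$ and $\tau(\Phi_n\Delta)$ have the same law. ∎

We also need to control the charts at the times when their scale is comparable to $\varepsilon$.

**Lemma 4.** *Fix $K$ and let $W(z)=\{n\ge0:|\ln(\sigma_n/\varepsilon)|\le K\}$. If the law of $z$ is absolutely continuous with respect to $\mu$, then $\#W$ and $\max_{n\in W}1/\sin\theta_n$ are tight.*

*Proof.* It suffices to treat $\mu$ itself. Let $E_M$ be the set where $\sigma_0\ge1/M$ and $\sigma_k/\sigma_0\le Me^{-\chi_sk/2}$ for all $k\ge0$. By (6), $\mu(E_M)\to1$ as $M\to\infty$.

Fix $p$ and consider the times $n$ with $F^{-n}p\in E_M$ and $n\in W(F^{-n}p)$. The ratio (9) is multiplicative along orbits, so two such times $n<n'$ satisfy

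$$e^{-2K}/M\le Me^{-\chi_s(n'-n)/2}.$$

Their number is therefore at most $C(K,M)$. By invariance, for every measurable $A$,

$$\sum_n\mu\{z\in E_M:\ n\in W(z),\ F^nz\in A\}\le C(K,M)\,\mu(A).$$

Take first $A=\Lambda$, and then $A=\{\sin\theta_0<r\}$ with $r\to0$. ∎

Now we can describe the end of the transient. Suppose a set meets $W^s(z)$ in zero length for almost every $z$. By absolute continuity of holonomy, each of its iterates meets the union of the stable curves of $U$ in zero area. Hence the set meets $\mathcal B$ in zero area. We may therefore realize the initial condition as $x=\gamma_z(v_0)$, where $(z,v_0)$ has a density with respect to $\mu\times\text{length}$ and is independent of $y$ and the lattice.

Almost surely, $v_0$ lies in a component $(a_-,a_+)$ of the complement of $\gamma^{-1}(\Lambda)$. At least one end of this component is finite, because $\gamma(0)\in\Lambda$.

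**Lemma 5.** *For every $\eta>0$ there is $\rho>0$ such that, for all small $\varepsilon$, the following hold with probability at least $1-\eta$:*

*(i) $\sigma_T\le\varepsilon/\rho$, and $\sigma_n\ge\rho\varepsilon$ for all $n\le T$;*

*(ii) $\operatorname{dist}(F^{-n}Q_n,\Lambda)\ge\rho$ for all $n<T$;*

*(iii) $\Phi_T^{-1}Q_T$ contains a disc of radius $\rho$ with center $(u,a)$, where $|u|\le1/\rho$ and $a\in\{a_-,a_+\}$.*

*Proof.* Choose a small $r$ such that $4\sqrt r\le\eta/4$ and, except with probability $\eta/4$,

$$6r\le\operatorname{dist}(v_0,\{a_-,a_+\})\le\tfrac12r^{-1/2}.$$

Let $n_1$ be the first time with $\sigma_n\le r\varepsilon$. By (9), $\sigma_{n+1}/\sigma_n\ge c$, so $\sigma_n\ge cr\varepsilon$ for $n\le n_1$ when $\varepsilon$ is small.

For each fixed $n$, the set $F^{-n}Q_n$ shrinks to $x\notin\Lambda$ as $\varepsilon\to0$. So we need only consider $n\ge n_0$, where $n_0$ may be any number depending on $(z,v_0)$ and $\eta$ but not on $\varepsilon$. By Lemma 1, we may assume that $H_n^{-1}x$ is within $r$ of $(0,v_0)$ for these $n$.

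The parallelogram $\Phi_n^{-1}Q_n$ contains $H_n^{-1}x$ and a disc of radius $\varepsilon/(4s_n)$. Each coordinate varies over it by at most $2\varepsilon/\sigma_n$. Let $[v_n^-,v_n^+]$ be the range of $v$ on its closure.

If $\sigma_n>\varepsilon/r$, this range lies within $3r$ of $v_0$. The other times $n\le n_1$ lie in a window of the kind treated in Lemma 4. Given $(z,v_0)$, the corner of $Q_n$ is uniformly distributed in a square of side $\varepsilon$. At these times, therefore, $v_n^\pm$ has density at most $2\sigma_n/\varepsilon\le2/r$. By Lemma 4 and a union bound, there is $r_1\in(0,r)$ such that, except with probability $\eta/4$, all these times satisfy

$$|v_n^\pm-a_\pm|>r_1,\qquad\sin\theta_n\ge r_1.$$

Every $n\in[n_0,n_1]$ is then of one of two types. Either the range lies in $[a_-+r_1,a_+-r_1]$ (type I), or it passes an end $a$ by more than $r_1$ (type II).

Except with probability $4\sqrt r$, the cell $Q_{n_1}$ contains the disc of radius $\varepsilon\sqrt r$ about $F^{n_1}x$. The range of $v$ then extends at least $r^{-1/2}$ on each side of that point, so $n_1$ is of type II.

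The parallelograms of type I lie in a compact subset of $\mathbb R\times(a_-,a_+)$ that does not depend on $\varepsilon$. By Lemma 1, if $n_0$ is large, their images $F^{-n}Q_n$ stay a fixed positive distance from $\Lambda$.

A parallelogram of type II has $\sigma_n\le\varepsilon/r$. It has diameter at most $C/r$ and contains a disc of radius $rr_1/4$. It also contains points at distance at least $r_1$ from the line $v=a$ on both sides. By convexity, it contains a disc of a fixed radius $\rho$ centered on this line, at bounded $u$. Any such disc contains one of finitely many fixed discs centered on the lines $v=a_\pm$. Times of type II tend to infinity as $\varepsilon\to0$, so Lemma 3 shows that $Q_n$ meets $\Lambda$.

Hence $T$ is the first time of type II, and (i)–(iii) follow. The thresholds that depend on $(z,v_0)$ can be made deterministic by discarding a further probability $\eta/4$. ∎

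By (i) and (6), $T/L\to1/\chi_s$ in probability.

*Proof of Theorem 1.* Apply Lemma 5 with $\eta/4$. Since $DF^n(x)^{-1}=DH_n(H_n^{-1}x)\,D\Phi_n^{-1}$, Lemma 1 gives

$$\sigma_n\|DF^n(x)^{-1}\|\to|\gamma'(v_0)|\ne0.$$

Except with probability $\eta/4$, this sequence stays in $[1/M,M]$ for a fixed $M\ge1$. Choose any $\delta<\rho/(2M)$.

By (ii), the method does not stop before $T$. By (i), condition (3) holds at $T$. One of the $q^2$ centers has chart coordinates within $1/(q\rho)$ of those of the point $(u,a)$ in (iii). Take $q$ large and then $\varepsilon$ small. By Lemma 1, except with probability $\eta/4$, the image of this center under $F^{-T}$ is within $\delta/2$ of $\gamma(a)\in\Lambda$. It is then within $\delta$ of $\Sigma$, and the method returns $T$.

Every tested time satisfies $\rho\le\sigma_n/\varepsilon\le M/\delta$. Except with probability $\eta/4$, the number of tests is thus bounded by a constant (Lemma 4) and $T\le2L/\chi_s$. Each test costs at most $q^2T$ evaluations. ∎

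*Proof of Theorem 2.* By (iii), $Q_T$ contains $\Phi_T\Delta$ for one of finitely many discs $\Delta$ that do not depend on $\varepsilon$. The time $T$ is independent of $y$, so Lemma 3 shows that $w_TN^*$ is tight. By (9) and (i),

$$\frac1{w_T}\le\frac{\ell_T}{\sigma_T}=\frac{\sigma_0J_T(z)}{\sigma_T^2}\le\frac{J_T(z)}{\rho^2\varepsilon^2}.$$

The ratio $J_n(z)/J_n(x)$ has a finite positive limit, because the two orbits approach each other exponentially. This gives the upper bound in (4).

For the lower bound, recall that $x\notin\Lambda$ almost surely and $\operatorname{dist}(F^nx,\Lambda)\to0$. By Egorov's theorem, there are a set $E$ of probability at least $1-\eta$ and an integer $M$ such that the density of $x$ is at most $M$ on $E$, and $F^kE\cap E=\emptyset$ for $k\ge M$. No point lies in more than $M$ of the sets $F^nE$. A change of variables gives, for every $g\ge0$,

$$\mathbb E\Big[\mathbf 1_E(x)\sum_{n\ge0}J_n(x)\,g(F^nx)\Big]\le M^2\int_{\mathbb R^2}g. \qquad (11)$$

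Fix the lattice and let $g=\varepsilon^{-2}\mu(Q)$ on each cell $Q$, so that $\int g=1$. Since $\mathbb P(\tau(Q)\le t)\le t\mu(Q)$, inequality (11) yields

$$\mathbb P\big(x\in E,\ N^*\le J_T(x)\varepsilon^{-2}/K\big)\le M^2/K.$$

This completes (4). For (5), let $g$ be the indicator of the union of the cells of $\mathcal A_\varepsilon$. Then $\int g\le N\varepsilon^2$, and Markov's inequality bounds the probability in (5) by $\eta+M^2/K$. ∎

We can now return to the scaling question raised in [1]. Since $\ln J_T=(\chi_u-\chi_s)T+o(T)$, Theorem 2 gives

$$\frac{\ln N^*}{\ln(1/\varepsilon)}\to D_1=1+\frac{\chi_u}{\chi_s}\quad\text{in probability}. \qquad (12)$$

By Young's formula [17], $D_1$ is the information dimension of $\mu$. A reference orbit of length $\varepsilon^{-\alpha}$ therefore has error probability tending to zero if $\alpha>D_1$. If $\alpha<D_1$, the error probability tends to one. By (5), the same failure occurs for every array of at most $\varepsilon^{-\alpha}$ cells, however it is built.

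One always has $D_1\le D_0$, and the inequality is strict for generic hyperbolic strange attractors of surfaces [18]. In that case the rule of [1] overestimates the necessary length by a power of $1/\varepsilon$, and a vanishing fraction of the attractor cells suffices.

If $\Lambda$ is a uniformly hyperbolic attractor, we also obtain the shape of the error curve. The function

$$\psi=(2-D_1)\ln|DFe^u|+(D_1-1)\ln|\det DF|$$

is then Hölder continuous on $\Lambda$ and has mean zero. By (4), (9), and Lemma 5(i), the difference $\ln N^*-D_1L-\sum_{k<T}\psi(z_k)$ is tight. The sums of $\psi$ satisfy the weak invariance principle with some variance $\varsigma^2$ [19], and they do so for any absolutely continuous law of $z$ [20]. Since $T/L\to1/\chi_s$, replacing $T$ by $\lfloor L/\chi_s\rfloor$ changes the sum by $o(\sqrt L)$ in probability. If $\varsigma>0$, it follows that

$$\mathbb P\Big(N^*>\varepsilon^{-D_1}e^{t\varsigma\sqrt{L/\chi_s}}\Big)\to\frac1{\sqrt{2\pi}}\int_t^\infty e^{-s^2/2}\,ds. \qquad (13)$$

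These results are asymptotic, and the proof gives no numerical values for $\delta$ and $q$. Evaluations are counted in exact arithmetic, so the working precision of an implementation must grow with $L$. For the particular parameter values used in [1], the existence of an SRB measure remains a hypothesis.

In summary, methods that look up the current cell in a stored array need $\varepsilon^{-D_1+o(1)}$ cells, and a single reference orbit attains this exponent. Pulling the cell back removes the power law altogether: one coarse array and $O(\ln(1/\varepsilon))$ iterations give the exact duration with any prescribed probability. This is the same order of work as generating the transient itself.
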